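\documentclass[11pt,leqno]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\D}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\supp}{\mathrm{supp}\,}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ass}[theo]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title{Unique Continuation across Time-like Surfaces for Wave Equations with non Lipschitz Coefficients}
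\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider wave operators whose coefficients are analytic in time, for instance independent of time, and whose principal part has only an Osgood modulus of continuity in space, for instance the log-Lipschitz one. We prove unique continuation across every noncharacteristic $C^1$ hypersurface. This extends the theorem of Tataru, Robbiano--Zuily and H\"ormander below Lipschitz regularity. In three or more space dimensions the Osgood condition cannot be weakened. We also obtain uniqueness in the optimal time and, for log-Lipschitz coefficients, a logarithmic stability estimate. The proof applies to heat and Schr\"odinger operators as well.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about unique continuation for second order equations whose coefficients have less than one space derivative:
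\begin{equation}\label{eq}
Lu:=\sum_{j,k=0}^n\D_j(a^{jk}\D_ku)+\sum_{j=0}^n\{b^j\D_ju+\D_j(c^ju)\}+du=0 .
\end{equation}
Here $y=(t,x)\in\RR\times\RR^n$, $\D_0=\D_t$, and $p(y,\eta)=\sum a^{jk}(y)\eta_j\eta_k$. The model is the wave equation $\varrho(x)\D_t^2u=\mathrm{div}(A(x)\na_x u)$.

Across a \emph{space-like} surface, uniqueness follows from energy estimates. After the works \cite{CGS,CL}, Colombini and M\'etivier \cite{CM} proved local existence and uniqueness for that problem when the $a^{jk}$ are log-Lipschitz in all variables, that is, have the modulus of continuity $\omega(h)=h\log(e/h)$ for $h\le1$.

\emph{Time-like} surfaces are not considered there. For them the Cauchy problem is ill posed, and uniqueness can be destroyed by a smooth potential \cite{AB}. It is restored by analyticity in time alone. Following Robbiano \cite{R} and H\"ormander \cite{H92}, Tataru \cite{T95} proved uniqueness across all noncharacteristic surfaces for a time independent principal part. Coefficients analytic in time were treated by Robbiano and Zuily \cite{RZ}, H\"ormander \cite{H97} and Tataru \cite{T99}. Stability estimates are due to Bosi, Kurylev and Lassas \cite{BKL} and to Laurent and L\'eautaud \cite{LL}. This theorem is the basis of approximate controllability for waves and of the boundary control method in inverse problems \cite{BK}.

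All these works require at least Lipschitz regularity in $x$. The weakest modulus of continuity that we know of in this context is the Lipschitz one, treated for time independent metrics by Honda and Lu \cite[Theorem A.1]{HL}. (Piecewise smooth coefficients are studied in \cite{F}.) For elliptic equations, on the other hand, Tarama \cite{Ta} showed that an Osgood modulus is enough. Our aim is to prove that the same is true for waves.

\begin{ass}\label{ass}
$L$ is defined on an open set $\Omega\subset\RR^{1+n}$ and has the following properties.

i) The matrix $a=(a^{jk})$ is real and symmetric, the block $(a^{jk})_{j,k\ge1}$ is positive definite, and $\det a\le0$.

ii) Near each point $(t_0,x_0)$, all the coefficients extend to bounded functions of $(t,x)\in\CC\times\RR^n$, holomorphic in $t$ and measurable in $x$. The extension of $a$ satisfies $|a(t,x)-a(t,x')|\le C\omega(|x-x'|)$.

iii) $\omega$ is continuous, nondecreasing and concave, vanishes only at $0$, and
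\begin{equation}\label{osg}
\int_0^1\frac{dh}{\omega(h)}=\infty .
\end{equation}
\end{ass}

When $\det a<0$, condition i) says that $L$ is hyperbolic and that $\D_t$ is time-like. The case $\det a=0$ contains the heat and Schr\"odinger operators. For time independent coefficients, ii) only asks that $a$ have modulus $\omega$ and that $b^j,c^j,d$ be locally bounded. The lower order coefficients may be complex.

\begin{theo}[Local uniqueness]\label{Th1}
Under Assumption \ref{ass}, let $\vp$ be a real $C^1$ function near $\underline y\in\Omega$ with $p(\underline y,\na\vp(\underline y))\ne0$. If $u\in H^1_{loc}(\Omega)$ solves $Lu=0$ and vanishes in $\{\vp<\vp(\underline y)\}$ near $\underline y$, then $u=0$ in a neighborhood of $\underline y$.
\end{theo}

\begin{theo}[Optimal time]\label{Th2}
Suppose in addition that $\Omega={]-T,T[}\times X$ with $X$ connected, and that $p=A(x)\eta'\cdot\eta'-\varrho(x)\eta_0^2$ with $\varrho>0$. Let $d_g$ be the length distance in $X$ of the metric $g=\varrho A^{-1}$. If $u\in H^1_{loc}(\Omega)$ solves $Lu=0$ and vanishes in ${]-T,T[}\times X_0$, where $X_0\subset X$ is open and nonempty, then
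$$u=0\quad\text{in}\quad\{(t,x)\in\Omega:\ |t|+d_g(x,X_0)<T\}.$$
\end{theo}

\begin{rem}
For $n\ge3$, condition \eqref{osg} is necessary. For every modulus which violates it, Mandache \cite{Ma} has constructed a real, symmetric, uniformly elliptic matrix $A$ on $\RR^3$ with that modulus, and a nonzero solution of $\mathrm{div}(A\na u)=0$ vanishing in a half space. It is a stationary solution of the wave equation, and one can add idle variables when $n>3$. We make no claim of necessity for $n\le2$.
\end{rem}

The usual proofs let the parameter of a Carleman estimate tend to infinity in a fixed domain. Here the convexity required of the weight grows with the parameter, and the useful domain shrinks to a point. We use instead the main idea of \cite{CM}, which continues that of \cite{CGS,CL}. At a given resolution, a log-Lipschitz coefficient is Lipschitz with a logarithmic norm, up to a harmless error. The logarithm is paid for by measuring the solution in a scale which deteriorates along a foliation.

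In \cite{CM} what deteriorates is the Sobolev index. In our case it is the resolution $h$ in time at which the solution is known to be small. With resolution $h$ one can cross a layer of thickness $h/\omega(h)$, at the cost of multiplying $\omega(h)$ by a constant. Along the level sets $\{\vp=\sigma\}$ the resolution thus follows
\begin{equation}\label{drift}
dh/d\sigma\approx\omega(h),
\end{equation}
and \eqref{osg} says exactly that it remains arbitrarily fine after a finite distance.

The propagation of exponential smallness of low time frequencies from ball to ball comes from \cite{BKL,LL}, where the number of steps is fixed. Here that number tends to infinity and the size of the steps tends to zero. To cross one layer we use weighted spaces of holomorphic functions in the manner of Sj\"ostrand \cite{Sj}, and the subharmonicity argument from his proof of Kashiwara's watermelon theorem.

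Section 2 states a semi-global form of the results, including the stability estimate. Section 3 contains the weighted estimates, and Section 4 the iteration. Theorems \ref{Th1} and \ref{Th2} are deduced in Section 5.

\section{The semi-global problem}

\subsection{Regularization in time}

We write $\|\cdot\|$ for $L^2$ norms, $B_\rho$ for the ball $\{|x|<\rho\}$, and $z=t+is$ for complex times. For $f\in L^2(\RR^{1+n})$, possibly vector valued, let
$$
T_\mu f(z,x)=\Big(\frac\mu{2\pi}\Big)^{\frac12}\int e^{-\mu(z-t')^2/2}f(t',x)\,dt' .
$$
This is an entire function of $z$. Its restriction to real times is denoted by $G_hf$, where $h=\mu^{-1/2}$. The operators $G_h$ are contractions of $L^2$, and
\begin{equation}\label{semi}
G_hG_{h'}=G_{\sqrt{h^2+h'^2}},\qquad \|v-G_hv\|\le h\|\D_tv\| .
\end{equation}
If the set $Y$ is at distance at least $\delta$ from $\supp f$, Young's inequality gives
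\begin{equation}\label{tail}
\|G_hf\|_{L^2(Y)}\le e^{-\delta^2/2h^2}\|f\| .
\end{equation}
If $f(t',x)=0$ for $|t'-t|<\delta$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{point}
|T_\mu f(t+is,x)|\le\mu^{1/4}e^{\mu(s^2-\delta^2)/2}\|f(\cdot,x)\| .
\end{equation}

\subsection{The main results}

\begin{ass}\label{ass2}
$\vp\in C^1(\RR^{1+n})$ is real, $|\na\vp|\le1$, $\cO\subset\Omega$ is open and $\sigma^*\in\RR$. The set
$$K=\{y\in\Omega\setminus\cO:\ \vp(y)\le\sigma^*\}$$
is compact, and $p(y,\na\vp(y))\ne0$ on $K$.
\end{ass}

\begin{theo}\label{uniq}
Under Assumptions \ref{ass} and \ref{ass2}, a solution $u\in H^1_{loc}(\Omega)$ of $Lu=0$ which vanishes in $\cO$ vanishes in $\Omega\cap\{\vp<\sigma^*\}$.
\end{theo}

\begin{theo}\label{stab}
Suppose moreover that $\omega$ is the log-Lipschitz modulus. For each $\sigma<\sigma^*$ there are $C,\theta>0$ such that all nonzero solutions $u\in H^1(\Omega)$ of $Lu=0$ satisfy
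$$
\|u\|_{L^2(\Omega\cap\{\vp<\sigma\})}\le C\|u\|_{H^1(\Omega)}
\Big[\log\Big(2+\frac{\|u\|_{H^1(\Omega)}}{\|u\|_{H^1(\cO)}}\Big)\Big]^{-\theta}.
$$
\end{theo}

\begin{rem}
In the log-Lipschitz case, \eqref{drift} turns $h$ into a power of $h$ whose exponent decreases with the distance covered. This is the counterpart of the loss of derivatives in \cite{CM}, and it is the origin of $\theta$.
\end{rem}

\section{Weighted estimates with non Lipschitz coefficients}

After a dilation of a small ball, $L$ will belong to the following class. Let $Q_\eps=\{|t|<1/\eps,\ |x|<1/\eps\}\subset\RR^{1+n}$.

\begin{defi}\label{class}
Given a constant matrix $a_*$, we say that $L\in\cA(a_*,\eps,\mu)$ if its coefficients are defined for $x\in B_{1/\eps}$, are holomorphic in the disc $|t|<1/\eps$, and satisfy there
\begin{equation}\label{cl}
\begin{gathered}
|a-a_*|,\ |b^j|,\ |c^j|,\ |d|\le\eps,\\
|a(t,x)-a(t,x')|\le\eps\big(|x-x'|+\mu^{-1/2}\big).
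\end{gathered}
\end{equation}
A \emph{normalized solution} is a function $f\in L^2(\RR^{1+n};\CC^{n+2})$ with $\|f\|\le1$ which is equal on $Q_\eps$ to $(u,\na u)$, where $u\in H^1(Q_\eps)$ and $Lu=0$.
\end{defi}

In the rest of this section, $a_*=\mathrm{diag}(-c_*^2,1,\dots,1)$ with $c_*\ge0$.

\subsection{A subelliptic estimate}

Let $\|w\|_{(1)}^2=\|w\|^2+\mu^{-2}\|\na_x w\|^2$ on $H^1(\RR^n)$, and let $\|\cdot\|_{(-1)}$ be the dual norm. To an affine map $\zeta:\RR^n\to\CC^{1+n}$ and a complex matrix $a(x)$ we associate
$$
\cD_0=\zeta_0(x),\qquad \cD_j=\mu^{-1}\D_j+\zeta_j(x)\ \ (j\ge1),\qquad
P=\sum_{j,k=0}^n\cD_j\,a^{jk}\,\cD_k .
$$
The semiclassical symbol of $P$ is $q(x,\xi)=\sum a^{jk}\eta_j\eta_k$ with $\eta=\zeta(x)+i(0,\xi)$. We say that $\zeta^*$ is \emph{subelliptic} if the symbol associated to $(a_*,\zeta^*)$ satisfies
\begin{equation}\label{sub}
q(0,\xi)=0\quad\Longrightarrow\quad\{\re q,\im q\}(0,\xi)>0,
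\end{equation}
where $\{q_1,q_2\}=\D_\xi q_1\cdot\D_xq_2-\D_xq_1\cdot\D_\xi q_2$.

\begin{prop}\label{carl}
If $\zeta^*$ is subelliptic, there are $\rho_0,\eps_0,C_0,\mu_0>0$ with the following property. Suppose that $\mu\ge\mu_0$, that $|\zeta-\zeta^*|\le\eps_0$ on $B_1$, and that on $B_{\rho_0}$
$$|a-a_*|\le\eps_0,\qquad |a(x)-a(x')|\le\eps_0(|x-x'|+\mu^{-1/2}).$$
Then all $w\in H^1$ with compact support in $B_{\rho_0}$ satisfy
\begin{equation}\label{carle}
\|w\|_{(1)}\le C_0\,\mu^{1/2}\|Pw\|_{(-1)} .
\end{equation}
\end{prop}

\begin{proof}
{\bf a)} For constant $a$ this is the classical argument (see \cite{Z} for the calculus). Cut off $\zeta$ outside $B_1$ and write
$$(1-\mu^{-2}\Delta)^{-1/2}P=P_1+iP_2$$
with $P_1,P_2$ symmetric. Their principal symbols $q_1,q_2$ are the real and imaginary parts of $q/\langle\xi\rangle$. For $(a,\zeta,x)=(a_*,\zeta^*,0)$ the symbol $q$ is elliptic for large $\xi$. Together with \eqref{sub}, this yields $M,c>0$ such that
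$$M(q_1^2+q_2^2)+\{q_1,q_2\}\ge c\langle\xi\rangle^2 .$$
With $c/2$ in place of $c$, the inequality persists for $x\in B_{2\rho_0}$ and $(a,\zeta)$ close to $(a_*,\zeta^*)$. For $\mu\ge M$,
$$
\|Pw\|_{(-1)}^2\ge\mu^{-1}\big(\{M(P_1^2+P_2^2)+i\mu[P_1,P_2]\}w,w\big),
$$
and G\aa rding's inequality gives \eqref{carle}. The constants are uniform because the symbols stay in bounded sets.

{\bf b)} In general we freeze the coefficients at the scale $\mu^{-1/2}$, as in \cite[Chapter 8]{H63}. Let $\Lambda\ge1$. Take a partition $\sum\chi_i^2=1$ with bounded overlap, supported in balls of radius $\Lambda\mu^{-1/2}$, with $|\na\chi_i|\le C\Lambda^{-1}\mu^{1/2}$. Let $P^i$ be the operator with $a$ frozen at a point of $B_{\rho_0}\cap\supp\chi_i$. Then
$$P^i(\chi_iw)=\chi_iPw+[P,\chi_i]w+(P^i-P)(\chi_iw).$$
One can write $Pw=F^0+\sum\mu^{-1}\D_jF^j$ with $\sum\|F^j\|^2=\|Pw\|^2_{(-1)}$. Hence $\sum\|\chi_iPw\|_{(-1)}^2\le C\|Pw\|^2_{(-1)}$. The commutator is
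$$
[P,\chi_i]w=\mu^{-1}\sum_{j\ge1,\,k\ge0}\big\{(\D_j\chi_i)a^{jk}\cD_kw+\cD_k\big(a^{kj}(\D_j\chi_i)w\big)\big\},
$$
and the oscillation of $a$ on $\supp\chi_i$ is at most $3\eps_0\Lambda\mu^{-1/2}$. Since $\|w\|_{(1)}^2\le\sum\|\chi_iw\|_{(1)}^2$, part a) implies
$$
\|w\|_{(1)}\le C\mu^{1/2}\|Pw\|_{(-1)}+C(\Lambda^{-1}+\eps_0\Lambda)\|w\|_{(1)} .
$$
We take $\Lambda$ large, and then $\eps_0$ small.
\end{proof}

\subsection{The calculus in time}

Fix $z_0\in\RR$, $\rho\in{]0,1]}$, $R\ge1$, and a real polynomial $\Psi$ of degree at most $2$ in $(t,s,x)$ with $\lambda:=\D_z\D_{\bar z}\Psi>0$. Put
$$
\zeta=(2\D_z\Psi,\na_x\Psi),\qquad t^\sharp=z+\zeta_0,\qquad V_j=\{|z-z_0|<j\rho\}\times B_{j\rho}.
$$
For each $z$, the map $\zeta$ is affine in $x$ and defines operators $\cD_j$. We also put
$$
Wg=e^{-\mu\Psi}T_\mu g,\qquad Sg=e^{-\mu\Psi}(\mu^{-1}\D_z-\zeta_0)T_\mu g,\qquad [g]_j=\|Wg\|_{L^2(V_j)} .
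$$
Since $T_\mu\D_t=\D_zT_\mu$ and $T_\mu(tg)=(z+\mu^{-1}\D_z)T_\mu g$, one has
\begin{equation}\label{rules}
\begin{gathered}
W(\mu^{-1}\D_jg)=\cD_jWg\quad(j\ge1),\\
W(\mu^{-1}\D_tg)=\cD_0Wg+Sg,\qquad W(tg)=t^\sharp Wg+Sg .
\end{gathered}
\end{equation}

\begin{lem}\label{calc}
For $\mu$ large and $\eps$ small, the following holds for all $g\in L^2$ supported in $|t|\le R+1$.

i) $\|Sg\|_{L^2(V_2)}\le2(\lambda/\mu)^{1/2}[g]_3$.

ii) If $b(t,x)$ is holomorphic in $|t|<1/\eps$ and bounded by $\eps$, then
\begin{align*}
[bg]_3&\le C\eps\big([g]_4+e^{-\mu}\|g\|\big),\\
\|W(bg)-b(t^\sharp,x)Wg\|_{L^2(V_2)}&\le C\eps\mu^{-1/2}\big([g]_4+e^{-\mu}\|g\|\big),
\end{align*}
with $C$ independent of $\eps$ and $\mu$.
\end{lem}

\begin{proof}
{\bf a)} Fix $x$. In $L^2(\CC,e^{-2\mu\Psi})$ the adjoint of $\D_{\bar z}$ is $-(\D_z-\mu\zeta_0)$, and $\D_{\bar z}\zeta_0=2\lambda$. Therefore, for $U\in C_0^\infty(\CC)$ and in the norm of this space,
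$$
\|(\mu^{-1}\D_z-\zeta_0)U\|^2=\mu^{-2}\|\D_{\bar z}U\|^2+2\lambda\mu^{-1}\|U\|^2 .
$$
Take $U=\chi(z)T_\mu g$, where $0\le\chi\le1$, $\chi=1$ for $|z-z_0|\le2\rho$, and $\chi$ is supported in $|z-z_0|<3\rho$. As $T_\mu g$ is holomorphic, integration in $x$ gives
$$\|Sg\|_{L^2(V_2)}^2\le(C\mu^{-2}+2\lambda\mu^{-1})[g]_3^2 .$$
This proves i).

{\bf b)} We claim that there is $C_1\ge\sup_{V_4}|t^\sharp|$ such that, for all $k\ge0$,
\begin{equation}\label{pow}
[t^kg]_3\le C_1^k\big([g]_4+e^{-\mu}\|g\|\big).
\end{equation}
For $1\le k\le\rho\mu$, apply Cauchy's formula on the circle $|\xi|=k/\mu$ to the identity
$$T_\mu(e^{\mu\xi t}g)(z,x)=e^{\mu(z\xi+\xi^2/2)}T_\mu g(z+\xi,x).$$
For $(z,x)\in V_3$ and $\xi$ on this circle, both $\mu|z\xi+\xi^2/2|$ and $\mu|\Psi(z+\xi,x)-\Psi(z,x)|$ are at most $Ck$. Since $k!\le k^k$, it follows that $|W(t^kg)(z,x)|$ is at most $e^{2Ck}$ times the mean of $|Wg(z+\xi,x)|$ over the circle. This gives \eqref{pow}. For $k>\rho\mu$, \eqref{point} gives
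$$[t^kg]_3\le(R+1)^ke^{C\mu}\|g\|\le(R+1)^ke^{(C+1)k/\rho}e^{-\mu}\|g\| .$$

{\bf c)} Expand $b=\sum b_k(x)t^k$, with $|b_k|\le\eps^{k+1}$, and suppose that $\eps C_1\le1/2$. The first estimate in ii) follows from \eqref{pow}. By \eqref{rules},
$$W(t^kg)-(t^\sharp)^kWg=\sum_{i<k}(t^\sharp)^{k-1-i}S(t^ig).$$
By i) and \eqref{pow}, the norm of this function in $L^2(V_2)$ is at most $C\mu^{-1/2}kC_1^{k-1}([g]_4+e^{-\mu}\|g\|)$. Summing over $k$ gives the second estimate.
\end{proof}

\subsection{Improving an exponential bound}

\begin{prop}\label{gain}
Let $\Phi$ be a real polynomial of degree at most $2$ in $(t,s,x)$, let $z_0\in\RR$, and let $\cU$ be a neighborhood of $(z_0,0)$ in $\CC\times\RR^n$. Suppose that
$$\D_z\D_{\bar z}\Phi\ge0,\qquad c_*\,\D_z\D_{\bar z}\Phi=0,$$
and that $\zeta^*=(2\D_z\Phi,\na_x\Phi)(z_0,\cdot)$ is subelliptic. Then there are a neighborhood $\cU'$ of $(z_0,0)$ and $\delta,\eps>0$ such that, for $\mu$ large, all $L\in\cA(a_*,\eps,\mu)$ and all normalized solutions $f$,
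$$
\|e^{-\mu\Phi}T_\mu f\|_{L^2(\cU)}\le e^{\delta\mu}\quad\Longrightarrow\quad
\|e^{-\mu\Phi}T_\mu f\|_{L^2(\cU')}\le e^{-\delta\mu}.
$$
\end{prop}

\begin{proof}
{\bf a)} We use Section 3.2 with $\Psi=\Phi+\kappa(|z-z_0|^2+|x|^2)$. The parameters are chosen in the order $\kappa,\rho,R,\eps$, and $\mu$ is large. Constants $C'$ depend only on $n,c_*,\Phi,z_0$. Constants $C$ may also depend on $\kappa,\rho,R$. By hypothesis,
\begin{equation}\label{levi}
c_*^2\lambda^{1/2}=c_*^2\kappa^{1/2}.
\end{equation}
Take $\kappa,\rho\le1$ so small that $V_4\subset\cU$, $2\rho\le\rho_0$, and $|\zeta-\zeta^*|\le\eps_0$ on $B_1$ when $|z-z_0|<2\rho$. By \eqref{point} we can fix $R$ so that
\begin{equation}\label{negl}
[g]_4\le e^{-2\mu}\|g\|\qquad\text{if $g$ is supported in }|t|\ge R .
\end{equation}

Let $\chi(t)$ be a cutoff equal to $1$ for $|t|\le R$ and supported in $|t|\le R+1<1/\eps$. Put
$$
v=\chi u,\quad v_k=\mu^{-1}\D_kv,\quad \mathbf v=(v,v_0,\dots,v_n),\quad Z=[\mathbf v]_4+e^{-\mu}.
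$$
Since $Lv=\sum_j\D_j(a^{j0}\chi'u)+\chi'\{\sum_ka^{0k}\D_ku+(b^0+c^0)u\}$, we have
\begin{equation}\label{cons}
\sum_{j=0}^n\mu^{-1}\D_jJ^j=H,
\end{equation}
where
$$
J^j\equiv\sum_ka^{jk}v_k+\mu^{-1}c^jv,\qquad H\equiv-\mu^{-1}\sum_jb^jv_j-\mu^{-2}dv .
$$
Here $\equiv$ means equality up to functions bounded in $L^2$ and supported in $R\le|t|\le R+1$. These are controlled by \eqref{negl}.

{\bf b)} Let $w=Wv$ and $a^\sharp(z,x)=a(t^\sharp(z,x),x)$. By \eqref{rules}, $Wv_k=\cD_kw$ for $k\ge1$, and $Wv_0=\cD_0w+Sv$. Apply Lemma \ref{calc} to $a-a_*$ and to the lower order coefficients. The term $Sv$ is multiplied by $a^{\sharp j0}$, which is at most $c_*^2+\eps$ in modulus. Using \eqref{levi}, we obtain
$$
WJ^j=\sum_ka^{\sharp jk}\cD_kw+F^j,\qquad \|F^j\|_{L^2(V_2)}\le\Theta\mu^{-1/2}Z,
$$
where $\Theta$ stands for a quantity of the form
$$\Theta=C'c_*^2\kappa^{1/2}+C\eps+C\mu^{-1/2}.$$
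Applying $W$ to \eqref{cons} gives $\sum_j\cD_jWJ^j=WH-SJ^0$. Since
$$[H]_3\le C\mu^{-1}Z,\qquad [J^0]_3\le c_*^2Z+C(\eps+\mu^{-1})Z,$$
the norm of $WH-SJ^0$ in $L^2(V_2)$ is also at most $\Theta\mu^{-1/2}Z$. Thus, with $P=\sum\cD_ja^{\sharp jk}\cD_k$,
\begin{equation}\label{Pw}
Pw=WH-SJ^0-\sum_j\cD_jF^j\qquad\text{in }V_2 .
\end{equation}

{\bf c)} By \eqref{cl} and Cauchy's inequality for $\D_ta$, the matrix $a^\sharp(z,\cdot)$ satisfies the hypotheses of Proposition \ref{carl} when $\eps$ is small. Let $0\le\chi_1\le1$ belong to $C_0^\infty(B_{2\rho})$ and be equal to $1$ on $B_\rho$. We apply \eqref{carle} to $\chi_1w(z,\cdot)$, square, and integrate over $|z-z_0|<2\rho$. The commutator $[P,\chi_1]w$ has norm at most $C\mu^{-1}Z$ in $L^2(dz;\|\cdot\|_{(-1)})$. With \eqref{Pw} and the formulas for $Wv_k$, we find
$$[\mathbf v]_1\le\Theta Z,$$
with new constants in $\Theta$. Choosing $\kappa$ small at the outset, then $\eps$ small and $\mu$ large, we make $\Theta\le1/2$. Hence
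\begin{equation}\label{hole}
[\mathbf v]_1\le\|W\mathbf v\|_{L^2(V_4\setminus V_1)}+e^{-\mu}.
\end{equation}

{\bf d)} Let $\delta=\kappa\rho^2/4$ and $\cU'=V_{1/4}$. For $|t|\le R$, the components of $\mathbf v$ are those of $f$, multiplied by $1$ or by $\mu^{-1}$. On $V_4\setminus V_1$ one has $\Psi\ge\Phi+4\delta$. So the hypothesis, \eqref{negl} and \eqref{hole} give $[\mathbf v]_1\le Ce^{-3\delta\mu}$, and then $[f]_1\le C\mu e^{-3\delta\mu}$. Since $\Psi\le\Phi+\delta/2$ on $\cU'$, the conclusion follows.
\end{proof}

\section{Proof of the main results}

\subsection{One step at unit scale}

\begin{prop}\label{unit}
Let $\cS$ be a compact set of pairs $(a_*,N)$, where $a_*$ satisfies Assumption \ref{ass} i), $|N|=1$ and $a_*N\cdot N\ne0$. There are $r,\eps,\delta_1\in{]0,1[}$ with the following property. Given $\delta_0>0$, for $\alpha>0$ small enough and then for $\mu$ large enough, if $(a_*,N)\in\cS$, $L\in\cA(a_*,\eps,\mu)$, and $f$ is a normalized solution such that
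\begin{equation}\label{hyp}
\|T_\mu f\|_{L^2(\cH)}\le e^{-\delta_0\mu},\qquad \cH=Q_\eps\cap\{N\cdot y<-r\},
\end{equation}
then
\begin{equation}\label{concl}
\|T_{\alpha\mu}f\|_{L^2(\{|y|<r\})}\le e^{-\delta_1\alpha\mu}.
\end{equation}
Both norms are taken over real times.
\end{prop}

\begin{proof}
{\bf a)} \emph{Reductions.} The statement remains true when $r,\eps,\delta_1$ are decreased. If it holds for one pair $(a_*,N)$, it holds for all nearby pairs with $r/2$ and $\eps/2$. By compactness, it is enough to consider one pair.

The statement is also invariant, up to the values of the constants, under the changes of variables
$$(t,x)\mapsto(\vartheta t+\beta\cdot x,Mx),\qquad\vartheta\ne0,\quad\det M\ne0 .$$
Indeed they turn $G_h$ into $G_{|\vartheta|h}$, and they multiply $\eps$ in Definition \ref{class} by at most a constant; here one uses that $|\D_ta|\le2\eps^2$ for $|t|\le1/2\eps$. Completing the square in $a_*\eta\cdot\eta$ and using $\det a_*\le0$, we may assume that $a_*=\mathrm{diag}(-c_*^2,1,\dots,1)$. After a rotation in $x$ or a reflection in $t$, and renaming $r$, one of the following cases occurs:
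\begin{align*}
\text{(I)}\quad&\cH=Q_\eps\cap\{x_1<-r\};\\
\text{(II)}\quad&\cH=Q_\eps\cap\{t<\beta\cdot x-r\},\qquad|\beta|\ne c_* .
\end{align*}
In case (I) it suffices to treat $c_*=0$. For if $\eps$ is suitable for $c_*=0$, a dilation of $t$ makes $c_*^2\le\eps/2$ without changing the half space, and this entry of $a_*$ can then be counted in the perturbation $a-a_*$.

{\bf b)} \emph{A first bound.} Let $\nu=\alpha\mu$ and $\nu'=\nu/(1-\alpha)$, and let $g$ be the restriction of $T_\mu f$ to real times. By \eqref{semi} and analytic continuation, $T_\nu f=T_{\nu'}g$. Let $D(t,x)$ be the minimum of $3$ and the distance from $t$ to $\{t':(t',x)\notin\cH\}$. We split $g$ into its parts inside and outside $\cH$, and apply \eqref{point}. This gives
$$
|T_\nu f(z,x)|\le\nu'^{1/4}e^{\nu'(s^2-D^2)/2}m(x),
$$
where $m(x)=\|g(\cdot,x)\|+e^{9\nu'/2}\|(1_\cH g)(\cdot,x)\|$. If $\alpha$ is small compared with $\delta_0$, then $\|m\|\le2$ by \eqref{hyp}. If also $\alpha\le r/20$ and $\mu$ is large, then
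\begin{equation}\label{first}
|T_\nu f(z,x)|\le m(x)\exp\Big(\nu\Big[\frac{s^2-D(t,x)^2}2+r\Big]\Big),\qquad|z|\le2 .
\end{equation}
We take $\eps\le1/5$, and we note that $\cA(a_*,\eps,\mu)\subset\cA(a_*,\eps,\nu)$. Below, Proposition \ref{gain} is used with the parameter $\nu$. Its constants do not depend on $r$, which is chosen afterwards.

{\bf c)} \emph{Case (I).} Take $z_0=0$ and $\Phi=s^2/2+x_1-x_1^2$. With $l=1-2x_1$, the symbol is
$$q=l^2-|\xi|^2+2il\xi_1,\qquad\{\re q,\im q\}=8(\xi_1^2+l^2).$$
So \eqref{sub} holds. Let $\cU=\{|z|<1\}\times B_{1/2}$. On $\cU$ one has $D=3$ where $x_1<-r$, and $x_1-x_1^2\ge-2r$ where $x_1\ge-r$. Thus \eqref{first} gives
$$\|e^{-\nu\Phi}T_\nu f\|_{L^2(\cU)}\le Ce^{3r\nu}.$$
For $r$ small, Proposition \ref{gain} applies. Since $\Phi(0,0)=0$, it shows that the $L^2$ norm of $T_\nu f$ on a fixed neighborhood of the origin in $\CC\times\RR^n$ is at most $e^{-\delta\nu/2}$. The mean value property in $z$ yields \eqref{concl}.

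{\bf d)} \emph{Case (II).} Take $z_0=-1$ and
$$\Phi=-\tfrac12\re(z-\beta\cdot x)^2=\tfrac12\big(s^2-(t-\beta\cdot x)^2\big).$$
This function is harmonic in $z$. With $l=1+\beta\cdot x$ one has $\zeta^*=l\,(1,-\beta)$, and
\begin{gather*}
q=l^2(|\beta|^2-c_*^2)-|\xi|^2-2il\,\beta\cdot\xi,\\
\{\re q,\im q\}=4(\beta\cdot\xi)^2+4l^2|\beta|^2(|\beta|^2-c_*^2).
\end{gather*}
If $|\beta|<c_*$, then $q(0,\cdot)$ does not vanish. If $|\beta|>c_*$, the bracket is positive at $x=0$. So \eqref{sub} holds in both cases.

For $|t|\le2$, $|x|<1$ and $|\beta\cdot x|\le1/4$, one has $D=(\beta\cdot x-r-t)_+$. Hence \eqref{first} bounds $e^{-\nu\Phi}T_\nu f$ by $Ce^{Cr\nu}$ in $L^2(\cU)$, for a fixed neighborhood $\cU$ of $(-1,0)$. For $r$ small, Proposition \ref{gain} applies again.

It remains to carry the gain from $z=-1$ to $z=0$. The function
$$\psi(z)=\nu^{-1}\log\|T_\nu f(z,\cdot)\|_{L^2(B_r)}$$
is subharmonic. With $t_-=\max(-t,0)$, the bound \eqref{first} gives, for large $\nu$,
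\begin{equation}\label{psi1}
\psi(z)\le\tfrac12(s^2-t_-^2)+Cr,\qquad|z|\le2 .
\end{equation}
Proposition \ref{gain} and the mean value property for $e^{\nu z^2/2}T_\nu f$ give
\begin{equation}\label{psi2}
\psi(z)\le\tfrac12(s^2-t^2)-\delta+Cr,\qquad z\in\Delta,
\end{equation}
where $\Delta$ is a closed disc centered at $-1$, of radius at most $1/2$ and independent of $r$.

Let $\varpi$ be the harmonic function in $\{|z|<2,\ t<0\}\setminus\Delta$ which equals $1$ on $\D\Delta$ and $0$ on the rest of the boundary. The maximum principle, \eqref{psi1} and \eqref{psi2} give $\psi\le\frac12(s^2-t^2)-\delta\varpi+Cr$ in that domain. By Hopf's lemma there is $c_1>0$ such that $\varpi\ge c_1|t|$ for $|z|\le1/4$, $t<0$. Using \eqref{psi1} for $t\ge0$, we obtain
$$\psi(z)\le\tfrac12|z|^2-c_1\delta\,t_-+Cr,\qquad|z|\le1/4 .$$
Averaging over a circle of radius $r_1\le1/8$ centered at $z$ gives
$$\psi(z)\le\tfrac12r_1^2-c_1\delta r_1/\pi+Cr,\qquad|z|\le r .$$
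Choose $r_1$ small, and then $r$ small. The right hand side is then a negative constant, and \eqref{concl} follows.
\end{proof}

\subsection{One step at resolution $h$}

We return to Assumptions \ref{ass} and \ref{ass2}, and fix $\bar\sigma<\sigma^*$. We may suppose that $K\ne\emptyset$. We may also suppose that $\omega(h)/h\to\infty$ as $h\to0$, since otherwise $\omega$ can be replaced by the log-Lipschitz modulus.

Let $K'\subset\Omega$ be a compact neighborhood of $K$ on which $p(y,\na\vp)\ne0$. Let $\chi\in C_0^\infty(\Omega)$ be equal to $1$ near $K'$. Given a solution $u$, put $v=\chi u$ and $f=(v,\na v)$. After multiplying $u$ by a constant, we assume that
$$\|f\|\le1,\qquad\|f\|_{L^2(\cO)}\le E .$$
Note that
\begin{equation}\label{supp}
f-1_\cO f\quad\text{is supported in}\quad K\cup\{\vp\ge\sigma^*\}.
\end{equation}

Let $r,\eps,\delta_1$ be given by Proposition \ref{unit} for the set of pairs $(a(y),\na\vp(y)/|\na\vp(y)|)$, $y\in K'$. Put
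$$\gamma=\frac r4\min_{K'}|\na\vp|,\qquad\delta=\frac{\gamma^2}4 .$$
Fix $\alpha$ as in that proposition for $\delta_0=\delta$. Then fix $\Gamma>\alpha^{-1/2}$ such that $\Gamma^2\delta_1\alpha\ge4\delta$. Let $C_\omega$ be a constant for which the inequality in Assumption \ref{ass} ii) holds near all points of $K'$. Define
\begin{equation}\label{scales}
\ell(h)=\frac{\eps h}{C_\omega\,\omega(h)},\qquad
\tau(h)=\frac{\ell(h)^2}{h^2}=\frac{\eps^2}{C_\omega^2\,\omega(h)^2}.
\end{equation}
As $h\to0$, one has $\ell\to0$ and $\tau\to\infty$. We call $h$ \emph{admissible} if $\omega(h)\le\sqrt h$. For small admissible $h$,
\begin{equation}\label{poly}
\ell^{-1}\le h^{-1}\le C\tau .
\end{equation}
The property to be propagated is
$$
\cP(h,\sigma):\qquad\|G_hf\|_{L^2(\{\vp<\sigma-\gamma\ell(h)\})}\le e^{-\delta\tau(h)} .
$$

\begin{prop}\label{step}
There is $h_*>0$, independent of $u$, with the following property. Suppose that $h,h'\le h_*$ are admissible, $\omega(h')\ge\Gamma\omega(h)$, $E\le e^{-\tau(h)}$ and $\sigma\le\bar\sigma$. Then $\cP(h,\sigma)$ implies $\cP(h',\sigma+\gamma\ell(h))$.
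\end{prop}

\begin{proof}
Write $\ell,\tau$ for the values at $h$, and $\ell',\tau'$ for the values at $h'$. Let $\tilde h=h/\sqrt\alpha$ and $\Sigma=\{\vp<\sigma+\gamma\ell\}$.

{\bf a)} Let $y_0\in\Sigma\cap K'$, and introduce the variables $Y=(Y_0,Y')$ by $y=y_0+\ell Y$. The dilated operator, multiplied by $\ell^2$, belongs to $\cA(a(y_0),\eps,\tau)$. Indeed the first line of \eqref{cl} holds because $\ell$ is small. The second follows from the concavity of $\omega$ and from \eqref{scales}: for $\varsigma\ge0$,
$$
C_\omega\,\omega(\ell\varsigma)\le C_\omega\,\omega(h)(1+\ell\varsigma/h)=\eps(\tau^{-1/2}+\varsigma).
$$
The function $\ell^{(n+1)/2}(v,\ell\na v)(y_0+\ell Y)$ is a normalized solution. The operators $G_h$ and $G_{\tilde h}$ become $T_\tau$ and $T_{\alpha\tau}$.

Let $N=\na\vp(y_0)/|\na\vp(y_0)|$. If $Y\in Q_\eps$ and $N\cdot Y<-r$, then, uniformly in $y_0$,
$$\vp(y_0+\ell Y)\le\sigma+\gamma\ell-4\gamma\ell+o(\ell)<\sigma-\gamma\ell .$$
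Thus $\cP(h,\sigma)$ implies \eqref{hyp}, and Proposition \ref{unit} gives
$$\|G_{\tilde h}f\|_{L^2(\{|y-y_0|<r\ell\})}\le\ell^{-1}e^{-\delta_1\alpha\tau}.$$
The set $\Sigma\cap K'$ is covered by $O(\ell^{-n-1})$ such balls.

The set $\Sigma\setminus K'$ stays at a fixed positive distance from the set in \eqref{supp}. Since $\tilde h^{-2}=\alpha\tau/\ell^2$, \eqref{tail} bounds the norm of $G_{\tilde h}f$ on it by $E+e^{-\tau}\le2e^{-\tau}$. Adding the two contributions and using \eqref{poly}, we get
\begin{equation}\label{adv}
\|G_{\tilde h}f\|_{L^2(\Sigma)}\le e^{-\delta_1\alpha\tau/2}.
\end{equation}

{\bf b)} By concavity, $h'\ge\Gamma h>\tilde h$. So $G_{h'}=G_{h''}G_{\tilde h}$ for some $h''\le h'$. The set $\Sigma'=\{\vp<\sigma+\gamma\ell-\gamma\ell'\}$ is at distance at least $\gamma\ell'$ from the complement of $\Sigma$. By \eqref{adv} and \eqref{tail}, and since $\tau\ge\Gamma^2\tau'$,
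$$
\|G_{h'}f\|_{L^2(\Sigma')}\le e^{-\delta_1\alpha\tau/2}+e^{-\gamma^2\tau'/2}\le2e^{-2\delta\tau'}\le e^{-\delta\tau'} .\qedhere
$$
\end{proof}

\subsection{Uniqueness and stability}

Let $\sigma_0=\min_K\vp-1$. By \eqref{supp} and \eqref{tail}, the property $\cP(h,\sigma_0)$ holds for all small $h$ such that $E\le e^{-\tau(h)}$.

Consider admissible numbers $h_0<\dots<h_m\le h_*$ such that
\begin{equation}\label{chain}
\omega(h_{i+1})\ge\Gamma\omega(h_i),\qquad E\le e^{-\tau(h_0)},\qquad
\gamma\sum_{i<m}\ell(h_i)\ge\bar\sigma-\sigma_0 .
\end{equation}
The function $\tau$ is nonincreasing, and $\cP(h,\sigma)$ remains true when $\sigma$ is decreased. Hence Proposition \ref{step} can be applied $m$ times, replacing the level by $\bar\sigma$ whenever it exceeds $\bar\sigma$. This yields $\cP(h_m,\bar\sigma)$. By \eqref{semi} and \eqref{poly},
\begin{equation}\label{final}
\|v\|_{L^2(\{\vp<\bar\sigma-\gamma\ell(h_m)\})}\le e^{-\delta\tau(h_m)}+h_m\le Ch_m .
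\end{equation}

\begin{proof}[Proof of Theorem \ref{uniq}]
Here $E=0$. For large $j$, choose $k_j$ with $\omega(k_j)=\Gamma^{-j}$. Then $k_j$ decreases to $0$, and
$$\int_{k_{j+1}}^{k_j}\frac{dh}{\omega(h)}\le\Gamma\frac{k_j}{\omega(k_j)} .$$
So \eqref{osg} implies that $\sum\ell(k_j)=\infty$. If $k_j$ is not admissible, then $k_j/\omega(k_j)<\omega(k_j)=\Gamma^{-j}$. The series therefore still diverges when it is restricted to the admissible $k_j$.

Among these we can select chains satisfying \eqref{chain} with $h_m$ arbitrarily small. By \eqref{final}, $v=0$ in $\{\vp<\bar\sigma\}$. The points of $\Omega\cap\{\vp<\bar\sigma\}$ where $\chi\ne1$ belong to $\cO$, so $u$ vanishes in this set as well. Finally $\bar\sigma<\sigma^*$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}]
Take $\bar\sigma\in{]\sigma,\sigma^*[}$. We normalize $\|u\|_{H^1(\Omega)}$ to be a small constant, and take $E=C\|u\|_{H^1(\cO)}$. We may assume that $E$ is positive and small.

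All small $h$ are admissible and satisfy $\omega(\Gamma^2h)\ge\Gamma\omega(h)$. Let
$$h_0=|\log E|^{-1/2},\qquad h_i=\Gamma^{2i}h_0 .$$
Then $\tau(h_0)\le h_0^{-2}=|\log E|$. Given $\theta\in{]0,1/2[}$, let $m$ be the largest index with $h_m\le h_0^{2\theta}$. As $h_0\to0$,
$$
\sum_{i<m}\ell(h_i)=\frac\eps{C_\omega}\sum_{i<m}\frac1{\log(e/h_i)}\ \longrightarrow\
\frac{\eps}{2C_\omega\log\Gamma}\,\log\frac1{2\theta}.
$$
Thus \eqref{chain} holds if $\theta$ is fixed small enough and $E$ is small. Then \eqref{final} gives $\|v\|_{L^2(\{\vp<\sigma\})}\le C|\log E|^{-\theta}$. The norm of $u-v$ in $L^2(\Omega\cap\{\vp<\sigma\})$ is at most $CE$, and the theorem follows.
\end{proof}

\section{Local results}

\subsection{Local uniqueness}

To prove Theorem \ref{Th1} we use the classical convexification. Replace $\Omega$ by a ball of small radius $\rho$ centered at $\underline y$, and let
$$\tilde\vp(y)=\vp(y)-\vp(\underline y)+|y-\underline y|^2,\qquad\cO=\Omega\setminus\supp u .$$
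On $\supp u$ one has $\tilde\vp\ge|y-\underline y|^2$. So $\supp u\cap\{\tilde\vp\le\rho^2/2\}$ is a compact subset of $\Omega$. For small $\rho$, one has $p(y,\na\tilde\vp)\ne0$ in $\Omega$. After extending $\tilde\vp$ to $\RR^{1+n}$ and multiplying it by a positive constant, Assumption \ref{ass2} is satisfied. Theorem \ref{uniq} shows that $u$ vanishes in $\Omega\cap\{\tilde\vp<\rho^2/2\}$, which is a neighborhood of $\underline y$. \qed

\subsection{The optimal time}

Under the hypotheses of Theorem \ref{Th2}, put
$$\cT(x)=\min\big\{T,\ \inf\{|t|:(t,x)\in\supp u\}\big\}.$$
Since $\cT=T$ on $X_0$, it is enough to show that $\cT$ is $1$-Lipschitz for $d_g$.

Fix $x_0\in X$ and $M>1$. As $g$ is continuous, there are a Euclidean norm $|\cdot|_0$ and $\rho>0$ such that the ball $\{|x-x_0|_0\le3\rho\}$ lies in $X$ and, on this ball,
$$|w|_g<|w|_0\le M|w|_g\qquad\text{for all }w\ne0 .$$
Choose a smooth function $\phi$ on $[0,2\rho[$ with $\phi(\varsigma)=\varsigma$ for $\varsigma\le\rho$, $\phi'\ge1$, and $\phi\to\infty$ at $2\rho$. Let $|x-x_0|_0<\rho$, $0<T_1<\cT(x)$ and $\eps>0$, and consider
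$$\vp(t,x')=\sqrt{t^2+\eps^2}+\phi(|x'-x|_0).$$

Suppose that $\supp u$ meets $\{\vp<T_1\}$. Then $\vp$ attains its minimum over $\supp u$ at some point $(t,x')$. There $|t|<T_1<\cT(x)$, so $x'\ne x$ and $\vp$ is smooth near that point. Moreover $|\D_t\vp|<1$, while the norm of $\na_{x'}\vp$ for the dual metric $A/\varrho$ exceeds $1$. Hence $p(y,\na\vp)>0$ at this point, which contradicts Theorem \ref{Th1}.

Letting $\eps\to0$ and $T_1\to\cT(x)$, we find
$$\cT(x')\ge\cT(x)-|x'-x|_0\qquad\text{for }|x'-x|_0\le\rho .$$
The same inequality is trivial when $\cT(x)=0$. Thus $\cT$ is $1$-Lipschitz for $|\cdot|_0$ near $x_0$. Along any piecewise $C^1$ path in $X$, the variation of $\cT$ is therefore at most $M$ times the length of the path for $g$. Letting $M\to1$ completes the proof of Theorem \ref{Th2}. \qed

\end{document}
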